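\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\let\subset\subseteq
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{Hoeff}{Hoeffding's inequality}
\newtheorem*{Chernoff}{Chernoff bound}
\newtheorem*{Ramsey}{Ramsey's theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newenvironment{claimproof}[1][Proof]
 {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{Chromatic thresholds in dense random graphs without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $3$-chromatic graph, and let $p=n^{-o(1)}$ tend to zero. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris proved that the chromatic threshold of $H$ with respect to $G(n,p)$ is $1/2$ unless $H$ is a cloud-forest graph, that it is at most $1/3$ for cloud-forest graphs, and that it equals $1/3$ for those which are not thundercloud-forest graphs. We give a short and elementary proof of the whole of this theorem. It needs no regularity lemma, no transference theorem and no topology. For a cloud-forest graph $H$, it shows that an $H$-free subgraph with minimum degree at least $(1/3+\gamma)pn$ splits into two parts whose degeneracy is bounded by a polynomial in $1/\gamma$.
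\end{abstract}

\maketitle

\section{Introduction}

Forbidding a graph that contains a cycle does not bound the chromatic number, as Erd\H{o}s~\cite{Erd59} showed with his graphs of large girth. The question of whether it does so in graphs of large minimum degree goes back to Erd\H{o}s and Simonovits~\cite{ES73}. The critical degree, as a proportion of the number of vertices, is called the \emph{chromatic threshold} of the forbidden graph. Thomassen~\cite{Tho02,Tho07} determined it for the triangle and for the longer odd cycles. After work of {\L}uczak and Thomass\'e~\cite{LT} and others, Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ChromThresh} determined it for all graphs. The same five authors then studied the following version of the problem inside a random graph~\cite{dense,sparse}.

\begin{defn}
Let $H$ be a graph and let $p=p(n)\in[0,1]$. The \emph{chromatic threshold} $\delta_\chi(H,p)$ is the infimum of those $d>0$ for which there is a constant $C$ such that, with high probability, $\chi(G)\le C$ for all $H$-free spanning subgraphs $G\subset G(n,p)$ with $\delta(G)\ge dpn$.
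\end{defn}

\subsection{The result}

For $3$-chromatic graphs and slowly decreasing $p$, the threshold depends on whether $H$ has an independent set of a special kind. The next definition is a rewording of~\cite[Definition~1.4]{dense}.

\begin{defn}\label{def:cloud}
Let $I$ be an independent set in $H$, and let $J$ be the set of vertices with a neighbour in $I$. We call $I$ a \emph{cloud} if $H-I$ is a forest, $J$ is independent, and each vertex of $J$ has at most one neighbour outside $I$. A graph with a cloud is a \emph{cloud-forest graph}. A graph with a cloud that contains at least two vertices of every odd cycle is a \emph{thundercloud-forest graph}.
\end{defn}

The purpose of this paper is to give a simple proof of the main theorem of~\cite{dense}.

\begin{theorem}[{\cite[Theorem~1.5]{dense}}]\label{thm:main}
Suppose that $\chi(H)=3$, that $p=o(1)$ and that $p=n^{-o(1)}$.
\begin{enumerate}[label=\textup{(\alph*)}]
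\item If $H$ is not a cloud-forest graph, then $\delta_\chi(H,p)=1/2$.
\item If $H$ is a cloud-forest graph and not a thundercloud-forest graph, then $\delta_\chi(H,p)=1/3$.
\item If $H$ is a thundercloud-forest graph, then $\delta_\chi(H,p)\le1/3$.
\end{enumerate}
\end{theorem}

The central part of the theorem is the upper bound $1/3$. Its proof in~\cite{dense} combines the sparse regularity lemma, a theorem on inheritance of regularity derived from~\cite{GKRS}, and supersaturation. The upper bound $1/2$ is deduced there from the sparse Erd\H{o}s--Stone theorem of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. The lower bounds are imported from~\cite{sparse}, where they are established for all $n^{-1/2}\ll p\ll1$, and one of them rests on a topological construction from~\cite{LT}.

We prove all four bounds directly. The only results we quote are the Chernoff and Hoeffding inequalities, Ramsey's theorem, and Erd\H{o}s' theorem on complete tripartite hypergraphs. The upper bound $1/3$ also comes out in a stronger form (Proposition~\ref{prop:upper}), with an explicit bound on the chromatic number that does not depend on $p$. We do not address the conjecture from~\cite{dense} that the threshold in~(c) is zero.

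\subsection{The method and its sources}

The main simplification comes from looking for a bipartition instead of a regular partition. A cloud-forest graph is homomorphic to $C_5$. For such $H$, dense $H$-free graphs of minimum degree $n/3$ are known to be nearly bipartite; see {\L}uczak and Simonovits~\cite{LS} and the recent quantitative version of Xue~\cite{Xue}, both in the spirit of the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES}. We do not use these results, but they suggest what to aim for. In the random graph we obtain a bipartition of all the vertices by taking neighbourhoods of one large sparse set.

From~\cite{dense} we keep the robust second neighbourhood, and the way in which $H$ is embedded once many edges can use the same cloud (Claims~3 and~4 there). The count that feeds this embedding, \cite[Lemma~4.3]{dense}, is replaced by a single use of convexity. The upper bound $1/2$ is Goodman's triangle count~\cite{Goo} carried out inside $G(n,p)$; see Sudakov, Szab\'o and Vu~\cite{SSV} for Tur\'an's theorem in pseudorandom graphs.

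Our lower bound construction has the same overall shape as those of~\cite{sparse}, which draw on Hajnal's example in~\cite{ES73} and on~\cite{LT}. We treat the two cases together, and in place of Borsuk graphs we use the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}. The idea that shift graphs are almost bipartite is due to Erd\H{o}s, Hajnal and Szemer\'edi~\cite{EHS}. Raising the girth by taking a random subgraph of a blow-up is a standard extension of~\cite{Erd59}; see for example~\cite{NR}.

\subsection{The structure of the paper}

Section~\ref{sec:prelim} collects our tools and proves the upper bound $1/2$. Section~\ref{sec:lower} gives both lower bounds. Section~\ref{sec:upper} proves the upper bound $1/3$ and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is as in Theorem~\ref{thm:main}, $n$ is sufficiently large, and $\Gamma=G(n,p)$ has vertex set $V$. For a spanning subgraph $G\subset\Gamma$ we write $N(u)$ and $d(u)$ for the neighbourhood and degree of $u$ in $G$. For sets $S,T\subset V$, which may overlap, we put
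\[
d(u,T)=|N(u)\cap T|\qquad\text{and}\qquad e(S,T)=\sum_{u\in S}d(u,T)=e(T,S).
\]
A subscript $\Gamma$ indicates the same quantities in $\Gamma$. Implicit constants may depend on any parameter that is fixed as $n\to\infty$.

\subsection{Probabilistic and combinatorial tools}

The two concentration bounds below can be found in~\cite{Hoe} and~\cite[Theorem~2.1]{JLR} respectively.

\begin{Hoeff}
If $X$ is a sum of at most $m$ independent random variables with values in $[0,b]$, then $\Prob\big(|X-\Ex X|\ge t\big)\le2\exp\big(-2t^2/(b^2m)\big)$ for all $t>0$.
\end{Hoeff}

\begin{Chernoff}
If $X$ is binomially distributed, then $\Prob(X\le\Ex X/2)\le\exp(-\Ex X/8)$.
\end{Chernoff}

We also use two classical theorems, from~\cite{Ram} and~\cite{Erd64}.

\begin{Ramsey}
For all $k,C\in\N$ there is $m\in\N$ such that, whenever the $k$-subsets of $[m]$ are coloured with $C$ colours, some $(k+1)$-set has all its $k$-subsets of one colour.
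\end{Ramsey}

\begin{theorem}[Erd\H{o}s]\label{thm:erdos}
For each $s\in\N$ there is $c>0$ such that, for large $n$, every $3$-uniform hypergraph with $n$ vertices and at least $n^{3-c}$ edges contains a complete tripartite $3$-uniform hypergraph with parts of size $s$.
\end{theorem}

\subsection{Properties of the random graph}

All that we need to know about $\Gamma$ is the following.

\begin{lemma}\label{lem:random}
Fix $t\in\N$, and let $\mathcal{S}$ be a family of $O(1)$ subsets of $V$ chosen before $\Gamma$. With high probability:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} every set $S$ of at most $t$ vertices has $(1+o(1))p^{|S|}n$ common neighbours in $\Gamma$;
\item\label{A2} $e_\Gamma(S,T)=p|S||T|+O(n^{3/2})$ for all $S,T\subset V$;
\item\label{A3} $d_\Gamma(u,S)=p|S|+o(pn)$ for all $u\in V$ and $S\in\mathcal{S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties~\ref{A1} and~\ref{A3} concern polynomially many sums of at most $n$ independent indicators. By Hoeffding's inequality, each sum is within $n^{2/3}=o(p^tn)$ of its mean, except with probability at most $2\exp(-2n^{1/3})$. For~\ref{A2}, note that $e_\Gamma(S,T)$ is a sum of at most $n^2/2$ independent variables with values in $[0,2]$, and has mean $p|S||T|+O(n)$. It deviates from its mean by $2n^{3/2}$ or more with probability at most $2e^{-4n}$, and there are $4^n$ pairs $(S,T)$.
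\end{proof}

In each proof below we assume that these properties hold, with $t$ a large enough constant. Property~\ref{A3} is needed only in Section~\ref{sec:lower}.

\subsection{The upper bound for $3$-chromatic graphs}

Since $p=n^{-o(1)}$, it is enough to find $\Omega(p^3n^3)$ triangles.

\begin{prop}\label{prop:half}
If $\chi(H)=3$, then $\delta_\chi(H,p)\le1/2$.
\end{prop}

\begin{proof}
Fix $\gamma>0$, and let $G\subset\Gamma$ be spanning with $\delta(G)\ge(1/2+\gamma)pn$. We show that $H\subset G$. For each edge $xy$ of $G$, inclusion--exclusion inside $N_\Gamma(x)\cap N_\Gamma(y)$ and~\ref{A1} give
\[
|N(x)\cap N(y)|\ge|N(x)\cap N_\Gamma(y)|+|N_\Gamma(x)\cap N(y)|-(1+o(1))p^2n.
\]
Sum this over all ordered pairs $(x,y)$ with $xy\in E(G)$. Each of the first two terms on the right sums to $\sum_x e_\Gamma\big(N(x),N(x)\big)$. Hence, by~\ref{A2}, six times the number of triangles in $G$ is at least
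\[
\sum_{x\in V}p\,d(x)\big(2d(x)-(1+o(1))pn\big)-O(n^{5/2})\ge(\gamma-o(1))p^3n^3=n^{3-o(1)}.
\]
Theorem~\ref{thm:erdos}, applied with $s=v(H)$ to the hypergraph of triangles, gives $K_{s,s,s}\subset G$, and so $H\subset G$.
\end{proof}

\section{The lower bounds: one construction}\label{sec:lower}

In this section we prove the following proposition.

\begin{prop}\label{prop:lower}
If $H$ is not a cloud-forest graph, then $\delta_\chi(H,p)\ge1/2$. If $H$ is not a thundercloud-forest graph, then $\delta_\chi(H,p)\ge1/3$.
\end{prop}

The large chromatic number will come from a graph of bounded size, which is provided by the next lemma.

\begin{lemma}\label{lem:shift}
Let $s,C\in\N$ and $0<\gamma<1/2$. There are a graph $F$ with girth greater than $s$ and $\chi(F)>C$, a finite non-empty set $\Pi$, and subsets $\Pi_u\subset\Pi$ for $u\in V(F)$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
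\item $|\Pi_u|\ge(1/2-\gamma)|\Pi|$ for every $u$;
\item $\Pi_u\cap\Pi_v=\emptyset$ whenever $u$ and $v$ are joined by a walk of odd length at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first ignore the girth. Take an even integer $k\ge s/\gamma$, and let $m$ be given by Ramsey's theorem for $k$ and $C$. The vertices of the \emph{shift graph} $F_0$ are the increasing $k$-tuples from $[m]$, and $(a_1,\dots,a_k)$ is joined to $(a_2,\dots,a_{k+1})$ whenever $a_1<\dots<a_{k+1}$. By the choice of $m$ we have $\chi(F_0)>C$.

Let $\Pi$ be the set of permutations of $[m]$. For $u=(a_1,\dots,a_k)$, put $\pi$ in $\Pi_u$ if the index $i$ that maximises $\pi(a_i)$ is even and satisfies $s<i\le k-s$. By symmetry $|\Pi_u|/|\Pi|=(k-2s)/(2k)$, which gives~(a).

For~(b), suppose that $u$ and $v$ are joined by a walk of odd length at most $s$, and that $\pi\in\Pi_u\cap\Pi_v$. An entry that starts in a position $i$ with $s<i\le k-s$ survives the whole walk, moving by exactly one position at each step. So the $\pi$-largest entry of each of $u$ and $v$ occurs in the other, and hence these two entries are equal. But its positions in $u$ and $v$ then have different parities, although both are even. This contradiction proves~(b).

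To raise the girth, replace each vertex of $F_0$ by a class of $M$ vertices, where $M\to\infty$. Join each pair of vertices from adjacent classes independently with probability $q=M^{-1+1/(2s)}$. The expected number of cycles of length at most $s$ is $O\big((qM)^s\big)=O(\sqrt M)$, so with high probability there are fewer than $M$ of them. Between two subsets of adjacent classes, each of size at least $M/C$, we expect at least $M^{1+1/(2s)}/C^2$ edges. There are $O(4^M)$ such pairs of subsets, so by the Chernoff bound, with high probability each pair is joined by more than $M$ edges. Fix an outcome with both properties, and obtain $F$ by deleting an edge from each cycle of length at most $s$.

Given a $C$-colouring of $V(F)$, give each vertex of $F_0$ a most frequent colour of its class. Some edge of $F_0$ is then monochromatic, and therefore so is some edge of $F$. Thus $\chi(F)>C$. Finally, let each vertex of $F$ inherit the set $\Pi_u$ of its class. Walks in $F$ project to walks of the same length in $F_0$, so (a) and~(b) still hold.
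\end{proof}

We now plant $F$ in $\Gamma$ and give each of its vertices a private neighbourhood.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $C\in\N$ and a small $\gamma>0$, and apply Lemma~\ref{lem:shift} with $s=v(H)$. Let $\beta=1/2$ for the first statement and $\beta=1/3$ for the second. Before revealing $\Gamma$, choose a partition $V=X\cup W$ with $|X|=\lfloor\beta n\rfloor$, and sets $W_u\subset W$ for $u\in V(F)$, as follows. If $\beta=1/2$, let $W_u=W$. If $\beta=1/3$, split $W$ as equally as possible into parts indexed by $\Pi$, and let $W_u$ be the union of the parts indexed by $\Pi_u$. In both cases each of the sets $X$, $W$ and $W_u$ has at least $(\beta-\gamma)n$ vertices. We take these sets as the family $\mathcal{S}$ in Lemma~\ref{lem:random}.

By~\ref{A1} we can greedily find a clique of order $v(F)$ in $\Gamma$, so we may regard $F$ as a subgraph of $\Gamma$. For $u\in V(F)$, let $J_u$ be the set of vertices outside $V(F)$ whose only $\Gamma$-neighbour in $V(F)$ is $u$. Set
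\[
R=V(F)\cup\bigcup_{u\in V(F)}J_u,\qquad X'=X\setminus R\qquad\text{and}\qquad W'=W\setminus R.
\]
By~\ref{A1}, any two vertices have $O(p^2n)=o(pn)$ common $\Gamma$-neighbours. It follows that $|J_u|=(1-o(1))pn$, and that each vertex outside $V(F)$ has $o(pn)$ $\Gamma$-neighbours in $R$.

Let $G$ consist of $F$ together with all edges of $\Gamma$ that run
\begin{itemize}
\item between $u$ and $J_u$, for some $u\in V(F)$;
\item between $J_u$ and $W_u\cap W'$, for some $u\in V(F)$; or
\item between $X'$ and $W'$.
\end{itemize}
Then $\chi(G)>C$, and $\delta(G)\ge(\beta-2\gamma)pn$ by~\ref{A3} and the previous paragraph. Since $C$ and $\gamma$ are arbitrary, it remains to show that $G$ is $H$-free.

Suppose that $H\subset G$, and let $I=V(H)\cap W'$, which is an independent set. The graph $G-W'$ consists of $F$, the pendant vertices in the sets $J_u$, and the isolated vertices in $X'$. As $F$ has girth greater than $v(H)$, the graph $H-I$ is a forest. All neighbours of $I$ lie in the independent set $X'\cup\bigcup_uJ_u$, whose vertices have at most one neighbour outside $W'$. Therefore $I$ is a cloud of $H$. When $\beta=1/2$ this is a contradiction.

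When $\beta=1/3$, the hypothesis on $H$ gives an odd cycle in $H$ with at most one vertex in $I$. Since $H-I$ is a forest, it has exactly one, say $w$. Deleting $w$ from the cycle leaves a path of odd length in $G-W'$ between two neighbours of $w$. Its ends are not isolated in $G-W'$, so they lie in sets $J_u$ and $J_v$, and hence $w\in W_u\cap W_v$. The ends are not adjacent, and deleting them leaves a path in $F$ from $u$ to $v$ of odd length at most $s$. Lemma~\ref{lem:shift}(b) now gives $W_u\cap W_v=\emptyset$, a contradiction.
\end{proof}

\section{The upper bound for cloud-forest graphs}\label{sec:upper}

A graph is \emph{$D$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most~$D$. Such a graph has chromatic number at most $D+1$. We prove the upper bound $1/3$ in the following form.

\begin{prop}\label{prop:upper}
Let $H$ be a cloud-forest graph with $s$ vertices, let $0<\gamma<1/10$, and set $K=s(2/\gamma^6)^s$. With high probability, every $H$-free spanning subgraph $G\subset G(n,p)$ with $\delta(G)\ge(1/3+6\gamma)pn$ has a vertex partition into two sets, each of which induces a $2K$-degenerate graph. In particular, $\chi(G)\le4K+2$.
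\end{prop}

Here is the plan. We call an edge heavy if the robust second neighbourhoods of its ends overlap in linearly many vertices. Since $G$ is $H$-free, heavy edges are rare in every vertex set (Lemma~\ref{lem:heavy}). Now suppose that two adjacent vertices each have many neighbours that almost avoid a set $S$ of size $n/3$. Then both second neighbourhoods cover more than half of $V\setminus S$, and so the edge is heavy (Claim~\ref{clm:overlap}). We shall find two sets $S$ such that every vertex has this property for at least one of them.

For the rest of the section fix $H$, $s$, $\gamma$, $K$ and $G$ as in the proposition, and assume that $\Gamma$ satisfies~\ref{A1} and~\ref{A2}.

\begin{defn}
The \emph{robust second neighbourhood} of a vertex $u$ is
\[
N_2^*(u)=\big\{w\in V:|N(u)\cap N(w)|\ge\gamma^2p^2n\big\}.
\]
An edge $uv$ of $G$ is \emph{heavy} if $|N_2^*(u)\cap N_2^*(v)|\ge\gamma^2n$.
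\end{defn}

Our first lemma is the only place where we use that $G$ is $H$-free.

\begin{lemma}\label{lem:heavy}
Every set $S\subset V$ spans at most $K|S|$ heavy edges.
\end{lemma}

\begin{proof}
For a tuple $Z=(z_1,\dots,z_s)\in V^s$, let $d_Z(u)$ be the number of common neighbours of $u,z_1,\dots,z_s$ in $G$. Say that $Z$ \emph{serves} $u$ if these $s+1$ vertices are distinct and $d_Z(u)\ge s$. Put $\alpha=(\gamma^6/2)^s$, so that $K=s/\alpha$.

Let $uv$ be a heavy edge. We show that at least $\alpha n^s$ tuples serve both $u$ and $v$. Counting the walks $uxwyv$ in two ways gives
\[
\sum_{x\in N(u),\,y\in N(v)}|N(x)\cap N(y)|=\sum_{w\in V}|N(u)\cap N(w)|\,|N(v)\cap N(w)|\ge\gamma^6p^4n^3.
\]
By~\ref{A1} the left-hand sum has at most $2p^2n^2$ terms. So, by convexity,
\[
\sum_{Z\in V^s}d_Z(u)\,d_Z(v)=\sum_{x\in N(u),\,y\in N(v)}|N(x)\cap N(y)|^s\ge\frac{(\gamma^6p^4n^3)^s}{(2p^2n^2)^{s-1}}=2\alpha p^{2s+2}n^{s+2}.
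\]
There are $O(n^{s-1})$ tuples that have a repeated entry or contain $u$ or $v$, and each contributes at most $n^2$ to this sum. Any other tuple that fails to serve $u$ or $v$ contributes at most $sn$. Together these account for only $O(n^{s+1})=o(p^{2s+2}n^{s+2})$. By~\ref{A1}, a tuple serving both vertices contributes at most $(1+o(1))p^{2s+2}n^2$, so there are at least $\alpha n^s$ such tuples.

Now suppose that $S$ spans more than $K|S|$ heavy edges. By averaging, some tuple $Z$ serves both ends of more than $s|S|$ of them. Repeatedly deleting vertices of degree at most $s$ from the graph of these edges leaves a non-empty graph $Q$ with minimum degree greater than $s$. Every vertex of $Q$ is served by $Z$, and in particular is not an entry of $Z$.

Let $I$ and $J$ be as in Definition~\ref{def:cloud}. Embed the forest $H-(I\cup J)$ greedily in $Q$, and map $I$ injectively to the entries of $Z$. There are no edges between $I$ and this forest. It remains to place the vertices $j\in J$, which we do one at a time. Each has at most one neighbour outside $I$, and that neighbour lies in the forest. Let $u$ be its image, or any vertex of $Q$ if there is no such neighbour. Since $d_Z(u)\ge s$, we can map $j$ to an unused common neighbour of $u,z_1,\dots,z_s$. This yields a copy of $H$ in $G$, a contradiction.
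\end{proof}

The second lemma says that edges of $G$ cannot crowd into a small set, because the edges of $\Gamma$ do not.

\begin{lemma}\label{lem:spread}
Let $U,T\subset V$, where $|U|\ge\gamma pn$ and $d(x,T)\ge\beta pn$ for all $x\in U$. Then at least $(\beta-4\gamma)n$ vertices $w\in T$ satisfy $d(w,U)\ge3\gamma p|U|$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these vertices. By~\ref{A2}, and since $n^{3/2}=o(pn|U|)$,
\[
\beta pn|U|\le e(U,T)\le e_\Gamma(U,Y)+3\gamma pn|U|\le p|U|\big(|Y|+4\gamma n\big).\qedhere
\]
\end{proof}

Observe that if $U\subset N(u)$, then the vertices $w$ given by Lemma~\ref{lem:spread} lie in $N_2^*(u)$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Lemma~\ref{lem:heavy}, the heavy edges form a $2K$-degenerate graph. So it suffices to find $B\subset V$ such that all edges inside $B$ and all edges inside $V\setminus B$ are heavy. For $S\subset V$, write
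\[
S^\perp=\{x\in V:d(x,S)\le\gamma pn\}.
\]
We begin with the criterion for heaviness described above.

\begin{claim}\label{clm:overlap}
Let $|S|\ge n/3$. If both ends of an edge $uv$ have at least $\gamma pn$ neighbours in $S^\perp$, then $uv$ is heavy.
\end{claim}

\begin{claimproof}
Apply Lemma~\ref{lem:spread} with $U=N(u)\cap S^\perp$, $T=V\setminus S$ and $\beta=1/3+5\gamma$. It shows that $N_2^*(u)$ contains at least $(1/3+\gamma)n$ vertices of $T$. The same holds for $N_2^*(v)$. Since $|T|\le2n/3$, the two sets share at least $2\gamma n$ vertices.
\end{claimproof}

Next we find a first set to which the criterion can be applied.

\begin{claim}\label{clm:sparse}
There is a set $A$ with $|A|\ge n/3$ and $A\subset A^\perp$.
\end{claim}

\begin{claimproof}
The relation $w\in N_2^*(u)$ is symmetric. There are at most $Kn$ heavy edges, and $e(G)\le(1/2+o(1))pn^2$ by~\ref{A1}. Therefore
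\[
\sum_{z\in V}e\big(G[N_2^*(z)]\big)=\sum_{uv\in E(G)}|N_2^*(u)\cap N_2^*(v)|\le Kn\cdot n+e(G)\cdot\gamma^2n\le\gamma^2pn^3.
\]
Choose $z$ such that $N_2^*(z)$ spans at most $\gamma^2pn^2$ edges. Lemma~\ref{lem:spread}, with $U=N(z)$, $T=V$ and $\beta=1/3+6\gamma$, gives $|N_2^*(z)|\ge(1/3+2\gamma)n$. At most $2\gamma n$ vertices of $N_2^*(z)$ have more than $\gamma pn$ neighbours in $N_2^*(z)$. Let $A$ consist of the others.
\end{claimproof}

Fix such a set $A$, and define
\[
B=\big\{u\in V:d(u,A^\perp)\ge\gamma pn\big\}.
\]
By Claim~\ref{clm:overlap} with $S=A$, all edges inside $B$ are heavy. Moreover, Lemma~\ref{lem:spread} with $U=A$, $T=V$ and $\beta=1/3+6\gamma$ gives at least $n/3$ vertices with at least $3\gamma p|A|\ge\gamma pn$ neighbours in $A$. Since $A\subset A^\perp$, we have $|B|\ge n/3$. So $B$ can play the role of the second set.

\begin{claim}\label{clm:cover}
Every vertex $u\notin B$ has at least $\gamma pn$ neighbours in $B^\perp$.
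\end{claim}

\begin{claimproof}
Any $x\notin B$ satisfies $d(x,A)\le d(x,A^\perp)<\gamma pn$, and so lies in $A^\perp$. By Lemma~\ref{lem:heavy} the set $B$ spans at most $Kn$ edges, so at most $2K/(\gamma p)=o(pn)$ of its vertices lie outside $B^\perp$. Thus $A^\perp\cup B^\perp$ contains all but $o(pn)$ vertices of $V$. As $u$ has fewer than $\gamma pn$ neighbours in $A^\perp$, we obtain $d(u,B^\perp)\ge\delta(G)-\gamma pn-o(pn)\ge\gamma pn$.
\end{claimproof}

By Claim~\ref{clm:cover}, and Claim~\ref{clm:overlap} with $S=B$, all edges inside $V\setminus B$ are heavy as well. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:half} gives the upper bound in~(a). Since $\gamma$ may be taken arbitrarily small, Proposition~\ref{prop:upper} gives the upper bounds in~(b) and~(c). The lower bounds in~(a) and~(b) are Proposition~\ref{prop:lower}.
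\end{proof}

\end{document}
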